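\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pg}{p^{*}}
\newcommand{\pb}{p_{*}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\piv}{\mathrm{piv}}
\newcommand{\supp}{\operatorname{supp}}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt,topsep=4pt}

\title{Zero-Sum Thinking at Every Level of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ali, Mihm, and Siga (2025) characterize when an election can select an inferior policy, in the limit where it is nearly certain that no voter is informed. We extend their theorem to every electorate size and every probability of being informed, and to voters with different, ranked, ex ante preferences. One sequence of conditional payoffs identifies the worst pure equilibrium. It also bounds all mixed and asymmetric equilibria, up to a factor that does not depend on the electorate size and cannot be improved. For large elections with aggregate uncertainty, we find the exact level of information below which zero-sum thinking can defeat a policy in every state.
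\end{abstract}

\section{Introduction}

A voter who does not know whether a reform will help her may take other people's support for it as a warning: if they are the winners, there is less room for her to be one. \citet{AMS}, henceforth AMS, show that this reasoning can defeat a policy that every voter favors ex ante. Their main theorem is a dichotomy. If payoffs are \emph{adversely correlated}, the inferior policy wins in a strict equilibrium. If they are not, the optimal policy wins in all equilibria.

That theorem fixes the number of voters $n$ and sends to zero the probability $\lambda$ that a voter is informed. It therefore describes elections in which, most likely, nobody knows anything. In a referendum, even a small $\lambda$ means that many voters are informed. We ask what becomes of the dichotomy when $n$ and $\lambda$ are arbitrary.

Consider an example. A large electorate votes on a reform by simple majority. The reform gives each winner $2$ and costs each loser $3$. The share of winners is uniform on $[0.55,0.75]$, their identities are random, and each voter learns her own payoff with probability $\lambda$. The reform is attractive ex ante, although it lowers the average payoff when fewer than $60\%$ of voters win. Our results show that the worst equilibrium changes abruptly at $\lambda=1/3$.
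\begin{itemize}[itemsep=0pt]
\item If $\lambda<1/3$, a strict equilibrium rejects the reform in every state.
\item If $1/3<\lambda\le 5/6$, every equilibrium passes the reform whenever more than $60\%$ of voters win. The worst equilibrium rejects it with probability $1/4$, as a utilitarian planner would.
\end{itemize}

Our general result needs no limit. Order the voters from most to least favorable to the policy. Suppose that the first $t$ of them support it when uninformed and the rest oppose it. Let $V(t)$ be the value of the policy to voter $t+1$ when she is uninformed and pivotal, and let $\bar v$ be the largest loss among these values. In words, Theorem~\ref{T-main} says the following.
\begin{quote}
\textbf{Main Result.} \emph{For all $n$ and $\lambda$, the first $t$ with $V(t)\le0$ gives the worst pure equilibrium. For any margin $\eta>0$, no equilibrium rejects the policy with more than $1+\bar v/\eta$ times the probability given by the first $t$ with $V(t)\le\eta$.}
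\end{quote}
The first sentence is elementary. The difficulty is in the second, which covers all mixed and asymmetric equilibria. AMS control these by keeping the leading terms of an expansion in $\lambda$, a method that is unavailable when many voters are informed. We use instead the log-concavity of the number of voters who would support the policy if uninformed. One might hope that the worst equilibrium is simply pure. We show that this is false, and that the factor $1+\bar v/\eta$ is the best possible.

Section~\ref{S-model} presents the model. Section~\ref{S-main} states the main result and recovers the theorem of AMS with explicit constants. Section~\ref{S-sources} computes critical levels of information. Section~\ref{S-limits} examines the limits of the characterization, and Section~\ref{S-conclusion} concludes. Proofs are in the Appendix.

\paragraph{Related Literature:} The model, the notion of adverse correlation, and the division of voters into sanguine and suspicious ones all come from AMS, whose Theorem~1 is the closest result that we know.\footnote{We use the numbering of their arXiv version. They also note that their theorem holds for any quota.} Their Proposition~5 treats a fixed $\lambda$ when the share of winners is known. Under adverse correlation, it gives a range of $\lambda$ in which the inferior policy can win and leaves the remaining values open. We settle those values and allow the share to be uncertain. Their extension to elites gives a sufficient condition for failure when two groups have different prospects; that form of heterogeneity and ours are not nested. \citet{AMS26} study a related form of distrust between a proposer and a responder.

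Distributional uncertainty as an obstacle to reform goes back to \citet{FR}. The structure of informed and uninformed voters is that of \citet{FP96}. \citet{KF}, \citet{Bh}, and \citet{Ach} show how conflicting interests disrupt information aggregation when types are conditionally independent. The idea that a pivotal voter in a large election concentrates her belief on the states closest to a tie is familiar from \citet{CR} and \citet{FP97}, and we use it in Section~\ref{S-large}. Finding a pure equilibrium at a first sign change is standard for symmetric two-action games \citep{CRVW}. Sums of independent Bernoulli variables are a standard tool for anonymous games \citep{DP}, and the facts about them that we cite are surveyed by \citet{Pit} and \citet{TT}.

\section{Model}\label{S-model}

\subsection{Setup}

\paragraph{The Collective Choice Problem.} Voters $1,\dots,n$ choose between $\pg$ and $\pb$. Policy $\pg$ wins if it receives at least $\tau+1$ votes, where $\tau\in\{0,\dots,n-1\}$. Voter $i$'s gain from $\pg$ over $\pb$ is an integrable random variable $U_i$. Her \emph{news} $X_i$ is either good ($X_i=1$) or bad ($X_i=0$). She observes it with probability $\lambda\in(0,1)$, independently of the other voters and of $(X,U)$, and is otherwise \emph{uninformed}. Let $K=\sum_jX_j$ and $K_{-i}=K-X_i$.

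\begin{assumption}\label{A-exch}
The profile $X$ is exchangeable, and $\E[U_i\mid X_{-i}]=h_i(K_{-i})$ for some function $h_i$.
\end{assumption}

\begin{assumption}\label{A-suff}
$\E[U_i\mid X]$ is positive when $X_i=1$ and negative when $X_i=0$.
\end{assumption}

\begin{assumption}\label{A-rank}
Voters are ranked: $h_1\ge h_2\ge\dots\ge h_n$.
\end{assumption}

The baseline model of AMS is a special case. Their Lemma~1 represents it as a profile of informative signals followed by independent deletions. Let $X_i$ record whether voter $i$'s signal before deletion favors $\pg$. Their exchangeability assumption then gives Assumption~\ref{A-exch} with identical $h_i$, and their sufficiency assumption gives Assumption~\ref{A-suff}.

Assumption~\ref{A-rank} also permits different stakes. For instance, every winner may gain $1$ while voter $i$, if she is a loser, loses $r_i$, with $0<r_1\le\dots\le r_n$. In the leading interpretation $\pg$ is ex ante optimal for everyone, but our results do not require this.

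\paragraph{Solution Concept.} By Assumption~\ref{A-suff}, following her news is weakly dominant for an informed voter, and we assume that she does so. A profile $\sigma\in[0,1]^n$ lists each voter's probability of voting for $\pg$ when uninformed. Voter $i$ is \emph{pivotal}, an event denoted $\piv$, if exactly $\tau$ others vote for $\pg$. Write $\Pi_i(\sigma)=\E[U_i\mathbf 1_{\piv}]$.

As in the appendix of AMS, $\sigma$ is an \emph{equilibrium} if $\sigma_i=1$ whenever $\Pi_i(\sigma)>0$ and $\sigma_i=0$ whenever $\Pi_i(\sigma)<0$. It is \emph{strict} if $\Pi_i(\sigma)\neq0$ for all $i$. Every weakly undominated Bayes--Nash equilibrium is an equilibrium in this sense, and every strict equilibrium is weakly undominated.

Let $L(\sigma)$ be the probability that $\pb$ wins. Our object of study is
\[
\bar L=\sup\{L(\sigma):\sigma\text{ is an equilibrium}\}.
\]
``Worst'' always means worst for $\pg$ in this sense.

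\subsection{Sanguine and Suspicious Voters}

A voter is \emph{sanguine} if she votes for $\pg$ when uninformed, and \emph{suspicious} if she votes for $\pb$. Let $\sigma^t$ be the profile in which voters $1,\dots,t$ are sanguine and the rest are suspicious, and write $L(t)=L(\sigma^t)$.

Suppose that $t$ voters other than $i$ are sanguine and the remaining ones are suspicious. Let $\pi(t)$ be the probability that $i$ is pivotal, and let $V_i(t)=\E[U_i\mid\piv]$, with $V_i(t)=0$ if $\pi(t)=0$. By Assumption~\ref{A-exch}, neither number depends on which voters are sanguine, and $V_i(t)$ is an average of $h_i$ with weights that do not depend on $i$. Hence $V_i(t)$ is nonincreasing in $i$.

Making one more voter sanguine changes the outcome exactly when she is uninformed and pivotal. Therefore
\begin{equation}\label{E-step}
L(t)-L(t+1)=(1-\lambda)\pi(t),\qquad t=0,\dots,n-1 .
\end{equation}

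\section{Fragility at Every Level of Information}\label{S-main}

\subsection{Adverse Correlation}

In the profile $\sigma^t$, the suspicious voter who is most tempted to support $\pg$ is voter $t+1$. Define
\[
V(t)=V_{t+1}(t),\qquad \bar v=\max\Big\{0,\,-\min_{0\le t<n}V(t)\Big\}.
\]
The $n$ numbers $V(t)$ are computed from the primitives, without solving for an equilibrium.

\begin{definition}
For $\eta\ge0$, the \emph{adverse threshold with margin $\eta$} is the smallest $t\in\{0,\dots,n-1\}$ such that $V(t)\le\eta$. We denote it by $t_\eta$, and set $t_\eta=n$ if there is no such $t$.
\end{definition}

The lower the threshold $t_0$, the more adversely correlated is the problem. Passing from $t_0$ to $t_\eta$ amounts to reducing every uninformed voter's valuation of $\pg$ by $\eta$.

\subsection{Main Result}

\begin{theorem}\label{T-main}
The following hold for every $n$, $\tau$, and $\lambda$.
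\begin{enumerate}
\item The profile $\sigma^{t_0}$ is an equilibrium, and it is strict if $t_0=n$ or $V(t_0)<0$. Every pure equilibrium has at least $t_0$ sanguine voters.
\item For every $\eta>0$,
\[
L(t_0)\ \le\ \bar L\ \le\ \Big(1+\frac{\bar v}{\eta}\Big)L(t_\eta).
\]
\item For every $\eta>0$ and every integer $\Delta$ with $0\le\Delta\le t_\eta/2$,
\[
\bar L\ \le\ L(t_\eta-2\Delta)+\Big(1+\frac{\bar v}{\eta}\Big)e^{-2\Delta^2/n}.
\]
\end{enumerate}
\end{theorem}

Part (b) extends the dichotomy to any sequence of problems with uniformly bounded payoffs, however $n$, $\tau$, $\lambda$, and the distribution vary along it. For $\pg$ to win with probability tending to one in all equilibria, it is necessary that $L(t_0)\to0$. It is sufficient that $L(t_\eta)\to0$ for some fixed $\eta>0$. The margin plays the role of the strict preferences assumed by AMS.

Part (c) is useful when $\bar L$ does not vanish. Suppose that payoffs are bounded, $\lambda$ is fixed, and $K/n$ converges to an atomless distribution. By the law of large numbers, a change of $o(n)$ in $t$ changes $L(t)$ by $o(1)$. Taking $\Delta$ of order $n^{2/3}$ gives $\bar L\le L(t_\eta)+o(1)$, so the factor in (b) disappears.

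Here is the idea of the proof. Take the highest-ranked voter who is not sanguine for sure. She strictly prefers $\pg$ whenever fewer than $t_\eta$ others turn out to be sanguine. To be willing to oppose it, she must give enough weight to ties with at least $t_\eta$ sanguine others. By \eqref{E-step}, the total likelihood of those ties is controlled by $L(t_\eta)$. Randomization by the others could compensate by making such counts much more likely than lower ones. But the count is log-concave, so it can do this only if the lower counts are themselves improbable, in which case they add little to the probability that $\pb$ wins.

\subsection{Scarce Information}

Let $V_i^G(\kappa)$ be the expectation of $U_i$ given that $\kappa$ specified other voters have good news. For identical voters, this is the function $V^G$ of AMS.

\begin{corollary}\label{C-scarce}
Suppose that $|U_i|\le1$ for all $i$ and $P(K\ge\tau)>0$. Let $\beta=\min_{0\le t\le\tau}|V^G_{t+1}(\tau-t)|$, and suppose that $n\lambda<\beta/4$.
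\begin{enumerate}
\item If $V^G_{t+1}(\tau-t)<0$ for some $t\le\tau$, then $\pb$ wins with probability at least $1-n\lambda$ in a strict equilibrium.
\item Otherwise, $\pb$ wins with probability at most $3n\lambda/\beta$ in every equilibrium.
\end{enumerate}
\end{corollary}

Theorem~1 of AMS follows by taking identical voters, rescaling payoffs, and letting $\lambda\to0$. The corollary adds an explicit range, a rate, and the criterion for ranked voters: the $(t+1)$-th most favorable voter must be deterred by the good news of $\tau-t$ others.

\section{Critical Levels of Information}\label{S-sources}

\subsection{A Known Number of Winners}

We first isolate crowding-out. Suppose that $K=k$ for sure, with $\tau<k<n$. Voters with good news gain $a>0$ and the others lose $b>0$.

\begin{proposition}\label{P-known}
Let $\lambda_n^*=1-\frac{(k-\tau)a}{(n-k)b}$. If $\lambda<\lambda_n^*$, there is a strict equilibrium in which all voters are suspicious. If $\lambda>\lambda_n^*$, then $\pg$ wins with probability one in every equilibrium.
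\end{proposition}

The reason is that crowding-out is strongest when all others are suspicious. Under every profile, a pivotal uninformed voter's odds of being a winner are at least $(k-\tau)/((1-\lambda)(n-k))$. With simple majority and $k=\lceil qn\rceil$, the limit of $\lambda_n^*$ is the lower bound that AMS obtain for their Proposition~5. That bound is therefore exact.

\subsection{Large Elections with Aggregate Uncertainty}\label{S-large}

Now fix $\lambda$ and let $n\to\infty$ with $\tau/n\to\theta\in(0,1)$. A state $Q$ is drawn from a distribution $F$ on $[0,1]$, and a uniformly random set of $\lceil nQ\rceil$ voters has good news. These voters gain $a(Q)$ and the others lose $b(Q)$, where $a$ and $b$ are continuous and positive on $[0,1]$. The limiting average payoff in state $q$ is
\[
u(q)=qa(q)-(1-q)b(q).
\]
Let $\bar q=\max\supp F$. We assume that $\bar q>\theta$, so that winners can be numerous enough to pass $\pg$. Define
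\[
\lambda^*=\min\left\{\frac{\theta}{\bar q},\ 1-\frac{(\bar q-\theta)\,a(\bar q)}{(1-\bar q)\,b(\bar q)}\right\},
\]
with $\lambda^*=-\infty$ if $\bar q=1$.

If a share $x$ of voters is sanguine, the limiting vote share of $\pg$ is $\lambda Q+(1-\lambda)x$. So $\pg$ wins above, and loses below, the \emph{cutoff} $c=(\theta-(1-\lambda)x)/\lambda$. Cutoffs range from $c_-=1-(1-\theta)/\lambda$ to $c_+=\theta/\lambda$. With $C=\supp F\cap[c_-,c_+]$, let
\[
c^*=\max\big(\{c_-\}\cup\{q\in C:u(q)\le0\}\big),\qquad
c^\circ=\sup\big(\{c_-\}\cup\{q\in C:u(q)<0\}\big).
\]

\begin{theorem}\label{T-large}
Let $\bar L_n$ be the value of $\bar L$ with $n$ voters.
\begin{enumerate}
\item If $\lambda<\lambda^*$, then for large $n$ there is a strict equilibrium in which all voters are suspicious, and $\pb$ wins in it with probability tending to one.
\item If $\lambda>\lambda^*$, then $\limsup_n\bar L_n<1$.
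\item If $\lambda>\lambda^*$ and $\supp F$ is an interval, then $P(\pb\text{ wins and }Q>c^*)\to0$ along every sequence of equilibria, and
\[
P(Q<c^\circ)\ \le\ \liminf_n\bar L_n\ \le\ \limsup_n\bar L_n\ \le\ P(Q\le c^*).
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) hold for every $F$, and the critical level depends only on the state with the most winners. When support for $\pg$ is expected to fall short in all states, a tie points to that state. A tie also indicates that unusually many winners are already counted among the supporters, which produces crowding-out. When the cutoff lies in the support, a tie is no longer a large deviation and crowding-out vanishes.

The two bounds in (c) agree whenever $c^\circ=c^*$ and $F$ has no atom there. In particular, suppose that $F$ is atomless and that $u$ changes sign once, from negative to positive, at a point of $[c_-,c_+]$. Then (c) gives $\bar L_n\to P(u(Q)<0)$. In the introductory example, $\lambda^*=1/3$ and $u(q)=5q-3$, and $0.6\in[c_-,c_+]$ for $\lambda\le5/6$.

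\section{Limits of the Characterization}\label{S-limits}

\subsection{The Bounds Are Sharp}

The next result uses the environment of \citet{FP96}, without partisans or abstention.

\begin{proposition}\label{P-sharp}
Fix $g,v>0$ and nonnegative integers $\Delta_n=o(\sqrt n)$. For all large odd $n$ there is a common-value problem under simple majority with $\bar v=v$ and $t_\eta=\tau$ for all $\eta\in[0,g)$, such that $\bar L\to1$ while both $L(\tau)$ and $L(\tau-\Delta_n)$ converge to $g/(g+v)$.
\end{proposition}

Letting $g$ decrease to $\eta$ shows that the factor in Theorem~\ref{T-main}(b) cannot be lowered. The proposition also shows that a shift of order $\sqrt n$ is needed in part (c). Finally, if $g/v$ is small, every pure equilibrium is very likely to select $\pg$, while a mixed equilibrium is very likely to select $\pb$.

In this construction the policies are almost tied ex ante, with $\pg$ slightly behind. A variant given in the proof makes $\pg$ ex ante optimal and attains half the factor.

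\subsection{Unranked Voters}

The upper bounds in Theorem~\ref{T-main} hold without Assumption~\ref{A-rank}, by the same proof, if $V(t)$ is redefined as $\min_{i\le t+1}V_i(t)$. The dichotomy does not, even with scarce information.

\begin{proposition}\label{P-unranked}
There is a five-voter majority problem that satisfies Assumptions~\ref{A-exch} and~\ref{A-suff}, in which all voters prefer $\pg$ ex ante, with the following property. As $\lambda\to0$, every pure equilibrium selects $\pg$ with probability tending to one, but some mixed equilibrium selects $\pb$ with probability tending to one.
\end{proposition}

\section{Conclusion}\label{S-conclusion}

The dichotomy of AMS does not depend on information being scarce. Once adverse correlation is measured at the actual level of information, the worst pure equilibrium governs all equilibria, up to a margin and an optimal factor. In large elections, one explicit threshold decides whether a policy can be defeated in every state.

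Some questions remain open. We have retained exchangeable news and the sufficiency of an informed voter's own signal. Also, the formula in Theorem~\ref{T-large}(c) requires a connected support. When the support has gaps, Theorem~\ref{T-main} and the threshold $\lambda^*$ still apply, but we have no closed form for the limit of $\bar L_n$ above the threshold.

\appendix
\section{Appendix}

\subsection{Preliminaries}

We think of each voter as randomizing in advance, so that she becomes sanguine with probability $\sigma_i$ and suspicious otherwise. The \emph{tally} of a group is the number of its votes for $\pg$.

Let $T$ be a sum of $N$ independent Bernoulli variables, possibly degenerate, with mass function $\mu$. Its support is an interval of integers. We use three published facts.
\begin{itemize}[itemsep=0pt]
\item \emph{Newton's inequalities} \citep[see][]{Pit}: for $0<s<N$,
\[
\mu(s)^2\ge\mu(s-1)\mu(s+1)\Big(1+\frac1s\Big)\Big(1+\frac1{N-s}\Big).
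\]
\item \emph{Darroch's rule} \citep{Dar}: every mode differs from $\E T$ by less than one.
\item \emph{Hoeffding's inequality} \citep{Hoe}: $P(|T-\E T|\ge z)\le2e^{-2z^2/N}$.
\end{itemize}

\begin{lemma}\label{L-bern}
Suppose that $N\le n-1$, and let $s^*$ be a mode of $T$.
\begin{enumerate}
\item If $s\le r$, then $P(T\le s)\,\mu(r)\le\mu(s)$.
\item If $d\ge0$, then $\mu(s^*+d+1)\le e^{-4d/n}\mu(s^*+d)$.
\item Let $\Delta\ge0$. If $r>s^*$, then $\mu(r+\Delta)\le e^{-2\Delta^2/n}\mu(r)$. If $r<s^*$, then $\mu(r-\Delta)\le e^{-2\Delta^2/n}\mu(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Newton's inequalities make $\mu$ log-concave. Hence $\mu(j)\mu(r)\le\mu(s)\mu(r-s+j)$ for $j\le s\le r$. Summing over $j\le s$ gives (a).

Since $\log(1+1/s)\ge1/(s+\frac12)$, we have
\[
\log\Big(1+\frac1s\Big)+\log\Big(1+\frac1{N-s}\Big)\ge\frac1{s+\frac12}+\frac1{N-s+\frac12}\ge\frac4{N+1}\ge\frac4n .
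\]
On the support, the ratio $\mu(s+1)/\mu(s)$ is therefore multiplied by at most $e^{-4/n}$ at each step. It is at most one at $s^*$, which gives (b).

For $r>s^*$, multiply $\Delta$ consecutive instances of (b) and use $1+\dots+\Delta\ge\Delta^2/2$. For $r<s^*$, apply the same argument to $N-T$.
\end{proof}

\subsection{Proofs for Section~\ref{S-main}}

\begin{proof}[Proof of Theorem~\ref{T-main}]
\emph{Part (a).} In $\sigma^{t_0}$, a sanguine voter $i\le t_0$ faces $t_0-1$ sanguine others, and $V_i(t_0-1)\ge V(t_0-1)>0$. A suspicious voter $i>t_0$ faces $t_0$ sanguine others, and $V_i(t_0)\le V(t_0)\le0$. So $\sigma^{t_0}$ is an equilibrium, and it is strict in the stated cases.

In a pure profile with $t<t_0$ sanguine voters, some voter $i\le t+1$ is suspicious. She would deviate, because $V_i(t)\ge V(t)>0$.

\medskip
\emph{Part (b).} The lower bound follows from (a). Fix an equilibrium $\sigma$ and write $t=t_\eta$. If $\sigma_1=\dots=\sigma_t=1$, then $L(\sigma)\le L(t)$, and both (b) and (c) hold for $\sigma$.

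Otherwise, let $i\le t$ be the first voter with $\sigma_i<1$. Let $T$ be the number of sanguine voters other than $i$, with mass function $\mu$. Then $T\ge i-1$, and $V_i(s)\ge V(s)$ for all $s\ge i-1$. Since $\sigma_i<1$,
\[
0\ge\Pi_i(\sigma)=\sum_s\mu(s)\pi(s)V_i(s)\ge\eta\sum_{s<t}\mu(s)\pi(s)-\bar v\sum_{s\ge t}\mu(s)\pi(s).
\]
Let $M=\max_{s\ge t}\mu(s)$. By \eqref{E-step}, $(1-\lambda)\sum_{s\ge t}\pi(s)\le L(t)$. Therefore
\begin{equation}\label{E-incentive}
(1-\lambda)\sum_{s<t}\mu(s)\pi(s)\le\frac{\bar v}{\eta}\,M\,L(t).
\end{equation}
For $s<t$ we have $V(s)>\eta$, and hence $\pi(s)>0$. If $M=0$, the left side of \eqref{E-incentive} would be positive and the right side zero. So $M>0$.

Making voter $i$ suspicious can only help $\pb$, so $L(\sigma)\le\E L(T)$. By \eqref{E-step}, for every $r\in\{0,\dots,n\}$,
\begin{equation}\label{E-outcome}
L(\sigma)\le L(r)+(1-\lambda)\sum_{s<r}P(T\le s)\,\pi(s).
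\end{equation}
Lemma~\ref{L-bern}(a) gives $P(T\le s)\le\mu(s)/M$ for $s<t$. Take $r=t$ in \eqref{E-outcome} and apply \eqref{E-incentive}. This yields $L(\sigma)\le L(t)+(\bar v/\eta)L(t)$.

\medskip
\emph{Part (c).} Let $\varepsilon=e^{-2\Delta^2/n}$, let $s^*$ be a mode of $T$, and take $r=t-2\Delta$ in \eqref{E-outcome}. There are two cases.

Suppose that $s^*\ge t-\Delta$. For $j\le s<r$ we have $j+\Delta<s^*$, so $\mu(j)\le\varepsilon\mu(j+\Delta)$ by Lemma~\ref{L-bern}(c). Summing over $j$ gives $P(T\le s)\le\varepsilon$. Since $(1-\lambda)\sum_s\pi(s)\le1$, we obtain $L(\sigma)\le L(r)+\varepsilon$.

Suppose that $s^*<t-\Delta$. Then $M=\mu(t)\le\varepsilon\mu(t-\Delta)$ by Lemma~\ref{L-bern}(c). For $s<r$, Lemma~\ref{L-bern}(a) gives
\[
P(T\le s)\le\frac{\mu(s)}{\mu(t-\Delta)}\le\frac{\varepsilon\mu(s)}{M}.
\]
Now \eqref{E-incentive} and \eqref{E-outcome} give $L(\sigma)\le L(r)+\varepsilon\bar v/\eta$.
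\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-scarce}]
Fix a voter $i$ who faces $t\le\tau$ sanguine others, and let $\kappa=\tau-t$. She is pivotal only if at least $\kappa$ suspicious others observe good news. By the union bound,
\[
\pi(t)\le\gamma(t):=\binom{n-1-t}{\kappa}\lambda^\kappa P(X_1=\dots=X_\kappa=1).
\]
Here $\gamma(t)>0$, because $X$ is exchangeable and $P(K\ge\tau)>0$.

Consider the event that exactly $\kappa$ others are informed, all of them suspicious and with good news. It implies that $i$ is pivotal, and its probability is $\gamma(t)(1-\lambda)^{n-1-\kappa}\ge\gamma(t)(1-n\lambda)$. On this event, the expectation of $U_i$ is $V_i^G(\kappa)$. Hence
\begin{equation}\label{E-approx}
1-n\lambda\le\frac{\pi(t)}{\gamma(t)}\le1,\qquad |V_i(t)-V_i^G(\tau-t)|\le2n\lambda .
\end{equation}
So for $t\le\tau$, the number $V(t)$ has the sign of $V^G_{t+1}(\tau-t)$, and $|V(t)|>\beta/2$.

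In case (a), $t_0\le\tau$ and $V(t_0)<0$. The equilibrium $\sigma^{t_0}$ is strict and selects $\pb$ whenever nobody is informed. In case (b), $t_{\beta/2}\ge\tau+1$ and $L(\tau+1)\le n\lambda$. Theorem~\ref{T-main}(b) gives $\bar L\le(1+2/\beta)n\lambda\le3n\lambda/\beta$.
\end{proof}

\subsection{Proofs for Section~\ref{S-sources}}

Fix a profile $\sigma$ and a voter $i$. Let $\varphi(k)$ be the probability that $i$ is pivotal when a uniformly random set of $k$ others has good news.

\begin{lemma}\label{L-crowd}
\leavevmode
\begin{enumerate}
\item Let $k>\tau$. Conditional on $K=k$ and on being pivotal, if that event is non-null, an uninformed voter has good news with probability at least
\[
\frac{k-\tau}{k-\tau+(1-\lambda)(n-k)}.
\]
Equality holds if all others are suspicious.
\item Let $1\le k\le n-1$ and $\delta n\ge4$. If $\lambda k+(1-\lambda)\sum_j\sigma_j\le\tau-\delta n$, then $\varphi(k-1)\le\rho\,\varphi(k)$, where $\rho=1-\lambda(1-e^{-2\delta})<1$.
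\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial for $k=n$, so let $k\le n-1$. Draw a uniformly random set $H$ of $k$ voters other than $i$, and a uniformly random $j\in H$. Let $Z$ be the others' tally when $H$ has good news. Let $Z^-$ be their tally when only $H\setminus\{j\}$ does, keeping fixed who is informed and who is sanguine. Then $P(Z=\tau)=\varphi(k)$ and $P(Z^-=\tau)=\varphi(k-1)$.

\medskip
\emph{Part (a).} Let $A$ be the event that $j$ is suspicious and uninformed. This is exactly the event that $j$ votes for $\pb$ when she has good news, and $Z=Z^-$ on $A$. If $Z=\tau$, at least $k-\tau$ members of $H$ vote for $\pb$. Moreover, a suspicious voter with bad news votes for $\pb$ whether or not she is informed. Thus
\begin{align*}
\frac{k-\tau}{k}\,\varphi(k)&\le P(Z=\tau,\,A)=P(Z^-=\tau,\,A)\\
&=(1-\lambda)P(Z^-=\tau,\ j\text{ suspicious})\le(1-\lambda)\varphi(k-1).
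\end{align*}
Both inequalities are equalities if all others are suspicious. The probability in the statement is $k\varphi(k-1)/[k\varphi(k-1)+(n-k)\varphi(k)]$, so the claim follows.

\medskip
\emph{Part (b).} Condition on $H$ and $j$, and let $Z'$ be the tally of the voters other than $i$ and $j$. It is a sum of independent Bernoulli variables with mean at most $\tau-\delta n$. By Darroch's rule, a mode $s^*$ of $Z'$ satisfies $\tau-1-s^*>\delta n-2\ge\delta n/2$. Lemma~\ref{L-bern}(b) gives $P(Z'=\tau)\le e^{-2\delta}P(Z'=\tau-1)$. In particular, $P(Z=\tau)\le P(Z'=\tau-1)$.

Good news raises the probability that $j$ votes for $\pg$ by $\lambda$. Hence
\[
P(Z=\tau)-P(Z^-=\tau)=\lambda\big[P(Z'=\tau-1)-P(Z'=\tau)\big]\ge\lambda(1-e^{-2\delta})P(Z=\tau).
\]
Averaging over $H$ and $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-known}]
The expression $(k-\tau)a-(1-\lambda)(n-k)b$ has the sign of $\lambda-\lambda_n^*$. If it is negative, the equality case of Lemma~\ref{L-crowd}(a) gives $V(0)<0$, and $\sigma^0$ is a strict equilibrium.

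If it is positive, Lemma~\ref{L-crowd}(a) gives $V(t)>0$ whenever $\pi(t)>0$. So $\bar v=0$, and Theorem~\ref{T-main}(b) with small $\eta$ gives $\bar L=L(t_0)$. If $t_0=n$, all $k>\tau$ winners vote for $\pg$, so $L(t_0)=0$.

If $t_0<n$, then $\pi(t_0)=0$. Suppose that $L(t_0)>0$. Then at some news profile, and for some set of informed voters, the tally of voters $1,\dots,n-1$ under $\sigma^{t_0}$ is at most $\tau$. If all of them were informed, their tally would be at least $k-1\ge\tau$. Informing them one at a time changes the tally by at most one at each step, so some set of informed voters makes it exactly $\tau$. This contradicts $\pi(t_0)=0$.
\end{proof}

For the large election, write $\psi=(\bar q-\theta)a(\bar q)-(1-\lambda)(1-\bar q)b(\bar q)$.

\begin{lemma}\label{L-pivot}
Take any sequence of profiles with $\frac1n\sum_j\sigma_j\to x$, and let $c=(\theta-(1-\lambda)x)/\lambda$. Take any sequence of voters $i$. In each case below, $P(\piv)>0$ for large $n$.
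\begin{enumerate}
\item If $c\in\supp F$, then $\E[U_i\mid\piv]\to u(c)$.
\item If $c>\bar q$, then
\[
\liminf_n\E[U_i\mid\piv]\ge\frac{\psi}{\bar q-\theta+(1-\lambda)(1-\bar q)}.
\]
If all voters are suspicious, the expectation converges to this bound.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part (a).} We first show that $P(\piv)=e^{-o(n)}$. Let $d=c(1-x)+(1-c)x$. It is positive, because $c=x\in\{0,1\}$ is incompatible with $\lambda c+(1-\lambda)x=\theta$. Let $\lambda_0=\min\{\lambda,1-\lambda\}$, fix $\delta\in(0,d\lambda_0/4)$, and condition on a state $Q$ with $|Q-c|\le\delta$.

The variable $D=\frac1n\sum_{j\ne i}|X_j-\sigma_j|$ lies in $[0,1]$ and has mean $Q(1-x)+(1-Q)x+o(1)$, uniformly in $Q$. This mean is at least $3d/4$ for large $n$. Hence $D\ge d/2$ with probability at least $d/4$.

Fix a news profile with $D\ge d/2$. The others vote independently, and $j$ votes for $\pg$ with probability $\sigma_j+\lambda(X_j-\sigma_j)$. For large $n$, their mean tally is within $2\delta n$ of $\tau$. Change voter $j$'s probability of being informed to $\lambda+\varepsilon\,\mathrm{sign}(X_j-\sigma_j)$. This shifts the mean tally by $\varepsilon nD$, so some $\varepsilon$ with $|\varepsilon|\le4\delta/d<\lambda_0$ makes the mean exactly $\tau$. By Darroch's rule, $\tau$ is then the mode, and it has probability at least $1/n$.

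The change multiplies the probability of each set of informed voters by at most $(1+|\varepsilon|/\lambda_0)^n$. For large $n$, therefore,
\[
P(\piv)\ge P(|Q-c|\le\delta)\cdot\frac{d}{4n}\Big(1+\frac{4\delta}{d\lambda_0}\Big)^{-n}.
\]
The first factor is positive because $c\in\supp F$. Since $\delta$ can be arbitrarily small, $P(\piv)=e^{-o(n)}$.

Let $G$ and $B$ count the others who observe good and bad news, and let $Z$ be the others' tally. Apply Hoeffding's inequality conditional on $(Q,X)$ to
\[
G/n-\lambda Q,\qquad B/n-\lambda(1-Q),\qquad Z/n-\lambda Q-(1-\lambda)x .
\]
Each exceeds any fixed tolerance in absolute value with exponentially small probability. So all three tend to zero in probability even conditional on $\piv$. On that event $Z=\tau$, and hence $Q\to c$ in conditional probability.

Finally, condition on $Q$, on the set of informed voters and their news, and on who is sanguine. This determines whether $i$ is pivotal. The $K-G$ unobserved pieces of good news are uniformly distributed among the $n-G-B$ uninformed voters, who include $i$. So she has good news with probability $(K-G)/(n-G-B)$, which tends to $c$ in probability conditional on $\piv$. As $a$ and $b$ are continuous and bounded, $\E[U_i\mid\piv]\to u(c)$.

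\medskip
\emph{Part (b).} Since $c>\bar q>\theta$, we have $x<\theta$. For large $n$, the number $T$ of sanguine others is thus at most $\tau$ with positive probability. If at least $\tau$ others have good news, it can happen that exactly $\tau-T$ others are informed, all suspicious and with good news. So $\varphi(k)>0$ for $\tau\le k\le n-1$, and $P(\piv)>0$.

Because $\lambda\bar q+(1-\lambda)x<\theta$, Lemma~\ref{L-crowd}(b) provides a fixed $\rho<1$ such that, for large $n$, we have $\varphi(k-1)\le\rho\varphi(k)$ whenever $1\le k\le\min\{\lceil\bar qn\rceil,n-1\}$. Fix $\varepsilon>0$ with $\bar q-2\varepsilon>\theta$. If $Q<\bar q-2\varepsilon$, then $K_{-i}\le\lceil(\bar q-2\varepsilon)n\rceil$. If $Q\ge\bar q-\varepsilon$, then $K_{-i}\ge\lceil(\bar q-\varepsilon)n\rceil-1$. Therefore
\[
P(Q<\bar q-2\varepsilon\mid\piv)\le\frac{\rho^{\,\varepsilon n-2}}{P(Q\ge\bar q-\varepsilon)}\to0 .
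\]
Thus $Q\to\bar q$ in probability conditional on $\piv$. Applying Lemma~\ref{L-crowd}(a) in each state, with $k=\lceil nQ\rceil$, gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-large}]
The inequality $\lambda<\lambda^*$ means that $\lambda\bar q<\theta$ and $\psi<0$. The inequality $\lambda>\lambda^*$ means that $\lambda\bar q>\theta$ or $\psi>0$. By the law of large numbers, along any sequence of profiles with limiting cutoff $c$,
\begin{equation}\label{E-lln}
P(\pb\text{ wins and }Q>c)\to0,\qquad P(\pg\text{ wins and }Q<c)\to0 .
\end{equation}

\emph{Part (a).} The profile $\sigma^0$ has cutoff $\theta/\lambda>\bar q$. Lemma~\ref{L-pivot}(b) gives $V(0)<0$ for large $n$, so $\sigma^0$ is a strict equilibrium. By \eqref{E-lln}, $\pb$ wins with probability tending to one.

\medskip
\emph{Part (b).} Take any sequence of equilibria, and any subsequence along which $\frac1n\sum_j\sigma_j$ converges, with limit $x$ and cutoff $c$. We claim that $c<\bar q$.

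Suppose that $c\ge\bar q$. Then $\lambda\bar q\le\theta$, so $\psi>0$. It follows that
\[
(1-\lambda)u(\bar q)=\psi+(\theta-\lambda\bar q)a(\bar q)>0 .
\]
Also $x<\theta$, so for large $n$ some voter has $\sigma_i<1$. She strictly prefers $\pg$, by Lemma~\ref{L-pivot}(a) if $c=\bar q$ and by Lemma~\ref{L-pivot}(b) if $c>\bar q$. This contradiction proves the claim.

Choose the equilibria and the subsequence so that $L(\sigma)$ converges to $\limsup_n\bar L_n$. By \eqref{E-lln}, this limit is at most $P(Q\le c)<1$.

\medskip
\emph{Part (c).} Take any subsequence of equilibria as above. Since $c<\bar q$ and the support is an interval, either $c$ lies below the support or $c\in C$. Suppose that $c\in C$. If $x=1$, then $c=c_-$. If $x<1$, some voter has $\sigma_i<1$ for large $n$, and Lemma~\ref{L-pivot}(a) forces $u(c)\le0$. So in all cases $c$ lies below the support or $c\le c^*$. By \eqref{E-lln}, $P(\pb\text{ wins and }Q>c^*)\to0$. Every subsequence has a further subsequence of this kind, which proves the first claim and the upper bound.

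For the lower bound, $\bar L_n\ge L(n)$ gives $\liminf_n\bar L_n\ge P(Q<c_-)$. Now take any $q\in C$ with $u(q)<0$. Choose $t\in\{0,\dots,n-1\}$, depending on $n$, with $t/n\to(\theta-\lambda q)/(1-\lambda)$. Lemma~\ref{L-pivot}(a) gives $V(t)<0$ for large $n$, so $t_0\le t$. By Theorem~\ref{T-main}, $\bar L_n\ge L(t)$, and \eqref{E-lln} gives $\liminf_n\bar L_n\ge P(Q<q)$. Taking the supremum over such $q$ completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{S-limits}}

\begin{proof}[Proof of Proposition~\ref{P-sharp}]
Let $n=2\tau+1$. With probability $w$, everyone has good news and gains $g$. Otherwise everyone has bad news and loses $v$. Put
\[
m=\big((\Delta_n+1)\sqrt n\big)^{1/2},\qquad\lambda=m/n,\qquad\delta=(m\sqrt n)^{-1/2}.
\]
Then $m/(\Delta_n+1)\to\infty$, $\sqrt n\,\lambda\to0$, $\sqrt n\,\delta\to\infty$, and $n\lambda\delta\to0$.

Consider the symmetric profile with $(1-\lambda)\sigma_i=y_0:=\frac12-\delta-\frac\lambda2$. Each voter supports $\pg$ with probability $y_0$ in the bad state and $y_1=y_0+\lambda$ in the good state. The likelihood ratio of a tie in the two states is
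\[
R=\Big(\frac{y_1(1-y_1)}{y_0(1-y_0)}\Big)^{\tau}=\Big(1+\frac{2\lambda\delta}{y_0(1-y_0)}\Big)^{\tau}.
\]
So $R>1$ and $R\to1$. Choose $w$ to satisfy $wgR=(1-w)v$. Then uninformed voters are indifferent, the profile is an equilibrium, and $w\to v/(g+v)$. Since $\sqrt n(\frac12-y_1)\to\infty$, Hoeffding's inequality shows that $\pb$ wins with probability tending to one.

With fewer than $\tau$ sanguine others, a tie occurs only in the good state. With more than $\tau$, it occurs only in the bad state. With exactly $\tau$, it has probability $(1-\lambda)^\tau$ in both states. Hence $V(t)=g$ for $t<\tau$, $V(t)=-v$ for $t>\tau$, and
\[
V(\tau)=wg-(1-w)v=wg(1-R)<0 .
\]
It follows that $\bar v=v$ and that $t_\eta=\tau$ for $\eta\in[0,g)$.

Under $\sigma^{\tau-\Delta_n}$, policy $\pb$ always wins in the bad state. In the good state it wins only if at most $\Delta_n$ of the $\tau+1+\Delta_n$ suspicious voters are informed. That probability tends to zero, because $m/(\Delta_n+1)\to\infty$. So $L(\tau-\Delta_n)\to g/(g+v)$, and the same argument applies to $L(\tau)$.

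For the variant, take $\delta=-1/n$. Then $R<1$ and $R\to1$, so the ex ante payoff $V(\tau)=wg(1-R)$ is positive and tends to zero. For each fixed $\eta\in(0,g)$, we still have $t_\eta=\tau$ for large $n$, and $L(\tau)\to g/(g+v)$. Both $y_0$ and $y_1$ are now $\frac12+o(n^{-1/2})$. By the central limit theorem, $\pb$ wins in the symmetric equilibrium with probability tending to $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-unranked}]
Let $n=5$ and $\tau=2$, and let the $Y_j=2X_j-1$ be independent fair signs. For voter $i$, let $e_1$ be the sum of the other four signs and $e_2$ the sum of their six pairwise products. Set
\[
U_i=50Y_i+1-3e_1+6e_2\quad(i=1,2),\qquad U_i=50Y_i+1-3e_2\quad(i=3,4,5).
\]
Assumptions~\ref{A-exch} and~\ref{A-suff} hold, and $\E U_i=1$. The triple $(V_i^G(2),V_i^G(1),V_i^G(0))$ equals $(1,-2,1)$ for $i\le2$ and $(-2,1,1)$ for $i\ge3$.

Write $\varepsilon=\lambda/2$ and $D_i(t)=\pi(t)V_i(t)$. The estimate \eqref{E-approx} does not use the ranking, and it applies after rescaling payoffs. Up to factors $1+o(1)$ as $\lambda\to0$, it gives
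\[
\big(D_i(0),D_i(1),D_i(2)\big)=
\begin{cases}
(6\varepsilon^2,\,-6\varepsilon,\,1)&\text{if }i\le2,\\
(-12\varepsilon^2,\,3\varepsilon,\,1)&\text{if }i\ge3.
\end{cases}
\]
Consider a pure profile when $\lambda$ is small. If nobody is sanguine, voter $1$ deviates. If one or two voters are sanguine, a suspicious voter $i\ge3$ deviates. So every pure equilibrium has at least three sanguine voters and selects $\pg$ whenever nobody is informed.

Now let voters $3$, $4$, and $5$ be suspicious, and let $\sigma_1=\sigma_2=\alpha$, where $(1-\alpha)D_1(0)+\alpha D_1(1)=0$. Then $\alpha=\varepsilon(1+o(1))$, and voters $1$ and $2$ are indifferent. For $i\ge3$,
\[
\Pi_i=(1-\alpha)^2D_i(0)+2\alpha(1-\alpha)D_i(1)+\alpha^2D_i(2)=(-5+o(1))\varepsilon^2<0 .
\]
This profile is an equilibrium, and it selects $\pb$ whenever nobody is informed.
\end{proof}

\end{document}
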